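# A computer-free classification of MAT-free reflection arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz and Mücksch determined which complex reflection arrangements are MAT-free. Their proof uses a computer search for $G_{32}$, a classification of free filtrations for $G_{29}$ and $G_{31}$, and four partitions whose verification is left to computation. We give a proof that can be checked by hand. All negative cases come from one counting identity for flats of rank two. The partition for $H_4$ is given by a formula in the depth of a root.

## 1. Introduction

All arrangements are central and complex. We recall the Multiple Addition Theorem of Abe, Barakat, Cuntz, Hoge and Terao [1, Thm. 3.1].

**MAT.** *Let $\mathcal B$ be free with largest exponent $d$, and let $H_1,\dots,H_q\notin\mathcal B$ be hyperplanes such that*

1. *$X=H_1\cap\dots\cap H_q$ has codimension $q$;*
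2. *$X$ lies in no member of $\mathcal B$;*
3. *$|\mathcal B|-|\{H\cap H_j:H\in\mathcal B\}|=d$ for every $j$.*

*Then $d$ has multiplicity at least $q$, and $\mathcal B\cup\{H_1,\dots,H_q\}$ is free. Its exponents are obtained by raising $q$ copies of $d$ to $d+1$.*

An arrangement is *MAT-free* if it can be built from the empty arrangement by such steps.

**Theorem** (Cuntz–Mücksch [6, Thm. 1.1]). *Let $W$ be an irreducible finite complex reflection group. Then $\mathcal A(W)$ is MAT-free if and only if $W$ is not one of*
$$G(e,e,\ell)\ (e,\ell\ge3),\quad G_{24},\ G_{27},\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34}.$$
*The arrangement $\mathcal A(G_{32})$ is inductively free but not MAT-free. Every other irreducible reflection arrangement is MAT-free if and only if it is inductively free.*

The theorem is not new; the proof is. The only earlier proof we know is that of [6]. The two compare as follows.

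| Groups | Proof in [6] | Proof here |
|---|---|---|
| $G(e,e,\ell)$, $G_{24}$, $G_{27}$, $G_{33}$, $G_{34}$ | case-by-case data on restrictions | one identity, from Schur's lemma |
| $G_{29}$ | Mücksch's analysis of the free filtrations of $\mathcal A(G_{31})$ [11] | the same identity |
| $G_{31}$ | the same result of [11] | a count on 14 hyperplanes |
| $G_{32}$ | exhaustive computer search | incidence geometry over $\mathbb F_3$ |
| $H_3$, $H_4$ | listed partitions, verification left to computation | a formula, with proof |
| $G_{25}$, $G_{26}$ | listed partitions, verification left to computation | essentially the same partitions, checked in $\mathbb F_3^2$ |

The same argument also gives the MAT2 version of the theorem (§7), for which [6] needs a second computer search.

We use the MAT, the Shephard–Todd classification with the standard roots and exponents [10, 12], and basic facts on root systems. The last two sentences of the Theorem are a comparison with the following result, which we quote, as [6] does. Its published proof uses a computer, and nothing else here depends on it.

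**Inductive freeness** ([3], [8, Thm. 1.1]). *For irreducible $W$, the arrangement $\mathcal A(W)$ is inductively free if and only if $W$ is not one of $G(e,e,\ell)$ $(e,\ell\ge3)$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.*

## 2. Heights and the counting identity

We replace each hyperplane by its normal vector up to scalars, and call this a *point*. A *line* is the set of all points of $\mathcal A$ in the span of two of them. An *$n$-line* is a line with $n$ points.

Let $h:\mathcal A\to\{1,\dots,n\}$ be surjective. Its fibres are called *levels*. The *weight* of a point $y$ on a line $L$ is
$$w_L(y)=\max\bigl(0,\ \#\{x\in L:h(x)<h(y)\}-1\bigr).$$
We call $h$ a *height function* if:

- **(H1)** each level is linearly independent, and its span contains no lower point;
- **(H2)** $h(y)=1+\sum_{L\ni y}w_L(y)$ for every $y$.

**Lemma 1.** *$\mathcal A$ is MAT-free if and only if it has a height function. The size of level $k$ is then the number of exponents that are at least $k$.*

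*Proof.* Let level $k$ be the set added in step $k$, and let $\mathcal B$ be the union of the earlier levels. By induction the largest exponent of $\mathcal B$ is $k-1$. Conditions 1 and 2 say (H1). For a new point $y$, the intersections in condition 3 correspond to the lines through $y$ that meet $\mathcal B$. So condition 3 says $\sum_L w_L(y)=k-1$. The level sizes follow from the MAT. ∎

Condition (H1) implies:

- **(T)** If two points have equal height, all other points of their line are higher.

Thus the weights on a line, in order of height, are $0,0,1,2,\dots$. Conversely, (T) implies (H1) for levels with at most two points, and for level 1 if it has three points.

For $T\subset\mathcal A$ and $y\notin T$, let $m_T(y)$ be the number of lines through $y$ whose other points all lie in $T$. This number can only grow with $T$. Put $T_k=\{x:h(x)>k\}$.

**Lemma 2.** *Let $\mathcal A$ be an irreducible reflection arrangement of rank $\ell$ with a height function, and put $D=2|\mathcal A|/\ell-1$. Every point $y$ of height $k$ satisfies*
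$$k=D-|T_k|+m_{T_k}(y).\tag{$*$}$$
*In particular, the largest exponent is $D$.*

*Proof.* Represent the points by unit vectors for an invariant Hermitian form. By Schur's lemma, the orthogonal projections onto the points sum to the scalar $|\mathcal A|/\ell$.

Likewise, the projections onto the points of a line $L$ sum to $|L|/2$ on its span. Indeed, the reflections belonging to $L$ permute $L$. They act irreducibly on the span if $|L|\ge3$, and they force the two points to be orthogonal if $|L|=2$. Hence
$$\frac{|\mathcal A|}{\ell}-1=\sum_{x\ne y}|\langle x,y\rangle|^2=\sum_{L\ni y}\Bigl(\frac{|L|}2-1\Bigr),$$
that is, $D=1+\sum_{L\ni y}(|L|-2)$.

By (T), the weight $w_L(y)$ is $|L|-2-|L\cap T_k|$, plus $1$ if $L\setminus\{y\}\subset T_k$. Summing over $L$ gives $(*)$. At the top level $T_k$ is empty, so $k=D$. ∎

The first half of this proof shows $|\mathcal A|-|\mathcal A^H|=D$. For Coxeter groups this is a formula of Orlik, Solomon and Terao (see [1, §4]). For a similar use of Schur's lemma, see [4, §7.3]. The idea of comparing this number with the largest exponent is from [6].

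Here are $D$ and the exponents [12] for the groups listed in the Theorem.

| $W$ | exponents | $D$ |
|---|---|---|
| $G(e,e,\ell)$ | $1,e+1,\dots,(\ell-2)e+1,\ (\ell-1)(e-1)$ | $(\ell-1)e-1$ |
| $G_{24}$ | 1, 9, 11 | 13 |
| $G_{27}$ | 1, 19, 25 | 29 |
| $G_{29}$ | 1, 9, 13, 17 | 19 |
| $G_{33}$ | 1, 7, 9, 13, 15 | 17 |
| $G_{34}$ | 1, 13, 19, 25, 31, 37 | 41 |
| $G_{31}$ | 1, 13, 17, 29 | 29 |
| $G_{32}$ | 1, 7, 13, 19 | 19 |

In the first six rows, with $e,\ell\ge3$, the number $D$ exceeds every exponent. **These arrangements are not MAT-free.**

Suppose that $G_{31}$ or $G_{32}$ has a height function. Its highest level with two points, say $\{a,b\}$, is level 17 or 13 respectively. By $(*)$, we have $m=0$ on this level and all higher ones. So none of these points is the unique lowest point of a line. Together with (T), this gives:

- **(U)** The top 14 points of $G_{31}$, or the top 8 points of $G_{32}$, contain exactly one line, namely the line through $a$ and $b$.

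## 3. The group $G_{31}$

The following proposition contradicts (U).

**Proposition 3.** *A set $T$ of points of $G_{31}$ that contains exactly one line $L$ has at most 13 points.*

*Proof.* Let $\mu=\{\pm1,\pm i\}$. The points are the $e_j$, the $e_j-ke_l$ with $k\in\mu$, and the vectors in $\mu^4$ with coordinate product $\pm1$ [11]. Looking at supports and absolute values shows that the following pairs are 2-lines:

- $e_j$ and $e_l-ke_n$, for distinct $j,l,n$;
- $e_1-e_2$ and $e_3\pm ie_4$, and their coordinate permutations;
- two orthogonal points with supports of sizes two and four.

The group is transitive on points. Up to monomial symmetries, the lines through $e_4$ are
$$\{e_4,e_1\}\cup\{e_1-ke_4:k\in\mu\},\qquad\{e_4,(1,1,1,\pm1)\},\qquad\{e_4,e_1-e_2\}.$$
So it suffices to treat one line of each size $6$, $3$, $2$.

*Size 6.* Take the line through $e_1$ and $e_2$. Every other point forms a 2-line with a point of $L$, so $T=L$.

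*Size 3.* Take $L=\{e_1-e_2,\ e_2-e_3,\ e_3-e_1\}$. The points that form no 2-line with a point of $L$ lie in the three hyperplanes $x_4=0$ and $x_1+x_2+x_3=\pm x_4$. The reflections in these hyperplanes permute them transitively and fix $L$, so consider $x_4=0$.

There the points of $T\setminus L$ have the form $e_j-ke_{j+1}$, with $j$ modulo 3 and $k\ne1$. Three vectors $e_j-k_je_{j+1}$ form a line when $k_1k_2k_3=1$. So $T\setminus L$ cannot have parameters $k$ and $k^{-1}$ at different $j$. Four points would therefore have parameters $-1,k,k,k$ with $k=\pm i$, and these contain a line. Hence $|T|\le3+3\cdot3$.

*Size 2.* Take $L=\{a,b\}$ with $a=e_4$ and $b=e_1-e_2$. The 2-lines through $a$ and $b$ confine $T\setminus L$ to the following sets, where $k,c\in\mu$:
$$\begin{aligned}
X&:\quad u_0=e_1,\quad v_0=e_2,\quad u_k=e_1-ke_4,\quad v_k=e_2-ke_4;\\
X'&:\quad u'_0=e_3+e_4,\quad v'_0=e_3-e_4,\quad u'_k=(1,-1,k,k),\quad v'_k=(1,-1,k,-k);\\
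Y_c&:\quad (1,i,c,\pm ic),\quad(i,1,c,\pm ic).
\end{aligned}$$
The hyperplane $x_1+x_2=(1+i)x_3/c$ contains only $a$, $b$ and $Y_c$, and no three points of $Y_c$ are collinear. So $|T\cap Y_c|\le1$.

The five $u$'s form a line with $a$, as do the five $v$'s. The sets $\{u_k,v_k,b\}$, $\{u_0,v_k\}$ and $\{v_0,u_k\}$ are lines too. So $|T\cap X|\le4$. Equality requires one of $u_k,v_k$ for each $k\in\mu$, or four $u$'s, or four $v$'s. The same holds for $X'$, with $a$ and $b$ exchanged.

If $|T|\ge14$, all six bounds are attained. Then $T\cap X'$ involves at least three values $k\in\mu$. So $T$ contains points $(1,-1,*,d)$ and $(1,-1,*,id)$ for some $d\in\mu$. By orthogonality these exclude $u_d,u_{id},v_{-d},v_{-id}$. Hence
$$T\cap X=\{v_d,\ v_{id},\ u_{-d},\ u_{-id}\}.$$
Each point of $Y_d$ is orthogonal to one of these four. So $T\cap Y_d$ is empty, a contradiction. ∎

## 4. The group $G_{32}$

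The roots of $G_{32}$ are the vectors of norm 3 in the Eisenstein lattice $E_8$, whose inner products are divisible by $\sqrt{-3}$. Reduction modulo $\sqrt{-3}$ gives a symplectic space $\mathbb F_3^4$ and maps the 40 points bijectively onto $\mathbb P^3(\mathbb F_3)$; see [7].

Non-proportional roots $r,s$ have $|\langle r,s\rangle|^2\in\{0,3\}$, so Hermitian and symplectic orthogonality agree. If $r\perp s$, a third root in their span would have norm at most 2. Otherwise $r+\varepsilon s$ is a root for two units $\varepsilon$. Hence *the lines of $G_{32}$ are the orthogonal pairs and the non-isotropic projective lines.*

Suppose there is a height function. Levels $8,\dots,13$ have two points each, and level 7 has three. Identity $(*)$ reads
$$m_{T_k}(y)=13-k\qquad\text{if }h(y)=k,\quad 7\le k\le13.$$
We work down the levels, using only this equation and (T).

**Coordinates.** Let $S$ be the set of the top six points. If $a$ and $b$ spanned a 4-line, a point of $S$ off that line would be orthogonal to a point on it, contradicting (U). So $a\perp b$.

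Choose coordinates with form $x_1y_3-x_3y_1+x_2y_4-x_4y_2$ and
$$p=(1,0,0,0),\quad q=(0,1,0,0),\quad a=(1,-1,0,0),\quad b=(1,1,0,0).$$
The other points are
$$P_s=(s,0,1),\quad Q_s=(s,1,0),\quad U_s=(s,1,1),\quad V_s=(s,1,-1)\qquad(s\in\mathbb F_3^2).$$
All incidences below can be read from two facts.

- $P,Q,U,V$ are affine planes with line at infinity $\{p,q,a,b\}$. They are orthogonal to $p,q,a,b$ respectively, and that point is their only isotropic direction.
- The remaining projective lines are $\{P_s,Q_t,U_{t+s},V_{t-s}\}$. Such a line is isotropic exactly when $s_1=t_2$. The one through $U_u$ and $V_v$ contains $P_{v-u}$ and $Q_{-u-v}$.

A star denotes a free index. Thus $P_{i*}\cup\{q\}$ and $Q_{*i}\cup\{p\}$ are mutually orthogonal 4-lines. Each point of $U\cup V$ is orthogonal to one point of each triple $P_{i*}$ and $Q_{*i}$.

We may change coordinates by swapping $P$ and $Q$, by negating $(x_1,x_2)$, and by the shears
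$$(x_1,x_2)\mapsto(x_1+\lambda x_3+\kappa x_4,\ x_2+\kappa x_3+\nu x_4).$$
These permute the three pairs $(P_{i*},Q_{*i})$ arbitrarily.

**Levels 12 and 11.** By (U), the points of $S$ are pairwise non-orthogonal and lie in $P\cup Q$. Each of these two planes holds at most three such points, hence exactly three. Also, $S$ never meets both $P_{i*}$ and $Q_{*i}$. So $S$ contains a whole triple, say $Q_{*2}$.

Now $m\ge2$ on $U\cup V\cup P_{2*}\cup\{p,q\}$, so level 12 avoids this set. Any two of the three remaining points of $P$ span a 4-line meeting $P_{2*}\cup\{q\}$. By (T), level 12 therefore contains a point of $Q$, say of $Q_{*0}$. This point has $m=1$ and is orthogonal to a point of $Q_{*2}$. So $S$ misses $P_{0*}$, and $S=P_{1*}\cup Q_{*2}$.

It follows that $m\ge3$ outside $P_{0*}\cup Q_{*0}$. By (T), levels 12 and 11 each take one point from each of these two triples. After a shear,
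$$T_{10}=\{a,b,P_{01},P_{02},Q_{10},Q_{20}\}\cup P_{1*}\cup Q_{*2}.$$
We have the following lower bounds for $m_{T_{10}}$.

| $P_{00},Q_{00}$ | $U_{ij},V_{ij}$ | $P_{2*},Q_{*1}$ | $p,q$ |
|---|---|---|---|
| 3 | $3+{}$number of nonzero indices | 6 | 7 |

These count orthogonal points, except in the third column. There, a point of $P_{2*}$ is orthogonal to four points of $S$, and its lines to $P_{01}$ and $P_{02}$ also count. The triple $Q_{*1}$ is symmetric.

**Levels 10 and 9.** Level 10 consists of two of the pairwise orthogonal points $P_{00},Q_{00},U_{00},V_{00}$. The other two then have $m\ge5$. So level 9 lies among the eight points $U_{ij},V_{ij}$ with exactly one nonzero index. Each point of level 10 excludes some of these by raising $m$:

| point of level 10 | $P_{00}$ | $Q_{00}$ | $U_{00}$ | $V_{00}$ |
|---|---|---|---|---|
| excludes | $U_{*0},V_{*0}$ | $U_{0*},V_{0*}$ | $V_{01},V_{10}$ | $U_{01},U_{20}$ |

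The choice $\{P_{00},Q_{00}\}$ leaves nothing. The choice $\{U_{00},V_{00}\}$ leaves $U_{02},U_{10},V_{02},V_{20}$. Their six pairs span 4-lines through $U_{21},P_{00},P_{21},P_{22},Q_{00},V_{11}$ respectively, so each pair violates (T).

The maps $x\mapsto(-x_2,-x_1,x_4,x_3)$ and $x\mapsto(-x_1,x_2,x_3,-x_4)$ preserve $T_{10}$ and permute the other four choices transitively. So assume that level 10 is $\{P_{00},U_{00}\}$. This leaves $U_{01},U_{02},V_{02}$. The line through the first two contains $q$, so level 9 is $\{V_{02},U_{0j}\}$ with $j\in\{1,2\}$.

**Levels 8 and 7.** Put $T'=T_{10}\cup\{P_{00},U_{00},V_{02}\}$. The points of $P_{2*}$ gain a line through $P_{00}$. The points of $Q_{*1}$ also gain a line: $Q_{21}\perp U_{00}$, $Q_{11}\perp V_{02}$, and $\{Q_{01},P_{02},U_{00},V_{02}\}$ is a line. So these points, like $p$ and $q$, have $m_{T'}\ge7$.

The next table covers all other points outside $T'$. An entry $z$ in the row of $y$ means that the line through $y$ and $z$ lies in $T_{10}\cup\{P_{00},y,z\}$.

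| $y$ | new lines in $T'$ | $m_{T'}(y)\ge$ | further lines |
|---|---|---|---|
| $U_{01},U_{02}$ | $V_{02}$ | 5 | |
| $U_{10},V_{20}$ | $P_{00}$ | 5 | $U_{01}$ |
| $V_{00}$ | $P_{00},U_{00}$ | 5 | $U_{01}$ |
| $U_{11},V_{22}$ | | 5 | $U_{02}$ |
| $V_{01}$ | $U_{00}$ | 5 | $U_{02}$ |
| $U_{20}$ | $P_{00},V_{02}$ | 6 | $U_{02}$ |
| $U_{22}$ | $V_{02}$ | 6 | $U_{01}$ |
| $V_{11},V_{12}$ | $U_{00}$ | 6 | $U_{01}$ |
| $Q_{00}$ | $P_{00},U_{00},V_{02}$ | 6 | $U_{01}$ |
| $U_{12},U_{21},V_{21}$ | $U_{00},V_{02}$ | 7 | |
| $V_{10}$ | $P_{00},U_{00},V_{02}$ | 7 | |

Put $N_1=\{U_{10},V_{20},V_{00}\}$ and $N_2=\{U_{11},V_{22},V_{01}\}$, and let $j'=3-j$. The table shows that level 8 lies in $N_{j'}\cup\{U_{0j'}\}$.

Two points of the same $N_i$ span a 4-line through one of $p,P_{20},Q_{00},V_{10}$, and none of these lies in $T_7$. By (T), levels 8 and 7 each contain at most one point of each $N_i$.

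Hence level 8 contains $U_{0j'}$. Now both $U_{01}$ and $U_{02}$ lie in $T_7$, and the table confines level 7 to $N_1\cup N_2$. So level 7 has at most two points, a contradiction. **Thus $\mathcal A(G_{32})$ is not MAT-free.**

## 5. Height functions outside type $H$

**Rank at most two.** Use the heights $1,1,2,3,\dots$, or the single height 1 in rank one.

**The groups $G(r,p,\ell)$ with $p<r$.** We use the partition of [6]. With $\zeta=e^{2\pi i/r}$, put
$$h(e_j)=1,\qquad h(e_i-\zeta^ae_j)=1+(i-1)r+a\qquad(i<j,\ 1\le a\le r).$$
The point $e_i-\zeta^ae_j$ has weight $a$ on the line through $e_i$ and $e_j$. It has weight 1 on the $(i-1)r$ three-point lines through it that involve an index $k<i$. All other weights vanish, which proves (H2).

The level $\{e_i-\zeta^ae_j:j>i\}$ is independent. The only other points in its span are the higher points $e_j-e_{j'}$ with $i<j<j'$. This proves (H1).

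**Weyl groups.** The usual height works, by [1]. We include a short proof. Grouping the terms of $\operatorname{ht}\beta=\frac12\sum_{\alpha>0}\langle\beta,\alpha^\vee\rangle$ by lines gives the local–global formula of [1]:
$$\operatorname{ht}\beta-1=\sum_{L\ni\beta}(\operatorname{ht}_L\beta-1).$$
In rank two the heights are $1,1,2,3,\dots$, and a root of larger height exceeds one of smaller height by a sum of positive roots. So $\operatorname{ht}_L-1=w_L$, which proves (H2).

For (H1), let $\Gamma$ be level $k$. Let $\mathfrak g$ be the semisimple Lie algebra of the root subsystem in its span, of rank $n\le|\Gamma|$. The sum $e$ of the simple root vectors of $\mathfrak g$ has a centralizer of dimension $n$ [9]. Let $\mathfrak g_{\ge k}$ be the sum of the root spaces of ambient height at least $k$. The kernel of $\operatorname{ad}e:\mathfrak g_{\ge k}\to\mathfrak g_{\ge k+1}$ has dimension at least $|\Gamma|$. Hence $n=|\Gamma|$, and this kernel is the whole centralizer. So $e\in\mathfrak g_{\ge k}$, and no positive root of $\mathfrak g$ has height below $k$.

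**The groups $G_{25}$ and $G_{26}$.** Let $\omega=e^{2\pi i/3}$ and take indices modulo 3. Label the 21 roots of $G_{26}$ by the affine points and affine lines of $\mathbb F_3^2$:

- $e_{x+1}-\omega^ye_{x+2}$ by the affine point $(x,y)$;
- $e_t$ by the affine line $x=t$;
- $(\omega^{a_0},\omega^{a_1},\omega^{a_2})$ by the affine line $y=a_{x+2}-a_{x+1}$.

The twelve affine lines give $G_{25}$. Two roots are orthogonal exactly when their labels are incident or parallel. Taking orthogonal complements of roots gives two kinds of lines:

- nine 4-lines, each formed by the affine lines through an affine point;
- twelve 5-lines, each formed by the three points of an affine line and its two parallels.

The remaining pairs are the incident ones. They contain no triangle, so they are 2-lines.

For $G_{25}$, give $x=0$ height 1, and give $x=1$ and $x=2$ height 4. For $s=0,1,2$, give $y=sx+t$ height $s+1$ if $t\in\{0,1\}$, and height $s+5$ if $t=2$. The three 4-lines containing $x=0$ have heights $(1,1,2,3)$, $(1,1,2,3)$ and $(1,5,6,7)$. The other six have heights $({\le}3,{\le}3,4,{\ge}5)$. Adding weights gives (H2).

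For $G_{26}$, use the following heights. Primes distinguish roots of equal height.

| | $(t,0)$ | $(t,1)$ | $(t,2)$ | $y=t$ | $y=x+t$ | $y=2x+t$ | $x=t$ |
|---|---|---|---|---|---|---|---|
| $t=0$ | 4 | 1 | 1 | 1 | 7 | 10 | 11 |
| $t=1$ | 4′ | 2 | 2′ | 9 | 5 | 7′ | 12 |
| $t=2$ | 5′ | 3 | 3′ | 8 | 6 | 6′ | 13 |

The 4-lines and 5-lines are then
$$\begin{array}{lll}
(1,7,10,11)&(1,6,7',12)&(1,5,6',13)\\
(5,7',9,11)&(6',7,9,12)&(6,9,10,13)\\
(6,6',8,11)&(5,8,10,12)&(7,7',8,13)\\[3pt]
(4,4',5',8,9)&(1,1,2,3,8)&(1,1,2',3',9)\\
(2,3',4,5,6)&(1,2',5',6,7)&(1,3,4',5,7)\\
(2',3,4,6',7')&(1,3',4',6',10)&(1,2,5',7',10)\\
(1,1,4,12,13)&(2,2',4',11,13)&(3,3',5',11,12).
\end{array}$$
With weights $0,0,1,2,3$ by position, each label $k$ or $k'$ has total weight $k-1$. This is (H2).

For both groups (T) is visible, level 1 has three points, and the other levels have at most two. So (H1) holds.

## 6. The groups $H_4$ and $H_3$

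Put $\tau=(1+\sqrt5)/2$ and $\sigma=1/\tau$. We use the coordinates for the 600-cell in which roots have squared length 8 and coordinate permutations are symmetries [5]. Order $\mathbb R^4$ lexicographically by $(\sum x_i,x_1,x_2,x_3)$.

The 60 positive roots form eight *layers*, according to the value of $f=\frac{\tau^2}2\sum x_i$. Layer 0 consists of the roots $2(e_i-e_j)$ with $i<j$. For $k\ge1$, layer $k$ consists of the permutations of the vector $\gamma_k$ below. The simple roots are $\gamma_1$ and the three roots $2(e_i-e_{i+1})$. The last two columns are explained in Step 1.

| $k$ | $\gamma_k$ | size | $f$ | $s_{\gamma_1}\gamma_k$ | $\operatorname{dp}\gamma_k$ |
|---|---|---|---|---|---|
| 1 | $(-\sqrt5,1,1,1)$ | 4 | $1$ | | 1 |
| 2 | $(-\tau,-\sigma^2,\tau,\tau)$ | 12 | $\tau$ | $(2,-2,0,0)$ | 2 |
| 3 | $(-\sigma,-\sigma,\sigma,\tau^2)$ | 12 | $\tau^2$ | $(\tau,-\tau,-\sigma^2,\tau)$ | 5 |
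| 4 | $(-1,1,1,\sqrt5)$ | 12 | $\tau^3$ | $(\tau^2,-\sigma,-\sigma,\sigma)$ | 9 |
| 5 | $(0,0,2,2)$ | 6 | $2\tau^2$ | $(\sqrt5,-1,1,1)$ | 13 |
| 6 | $(\sigma,\sigma,\sigma,\tau^2)$ | 4 | $3\tau+1$ | $(2,0,0,2)$ | 16 |
| 7 | $(\sigma^2,\tau,\tau,\tau)$ | 4 | $\tau^4$ | $(\tau^2,\sigma,\sigma,\sigma)$ | 20 |

Lines have 2, 3 or 5 points, and each root lies on six 5-lines. The first two roots $x<y$ of a line are its simple roots. A 3-line continues with $x+y$, and a 5-line with
$$\tau x+y\ <\ x+\tau y\ <\ \tau x+\tau y.$$
Give the roots of each line the weights $0,0,1,2,3$ in this order. Define $h(\beta)$ as 1 plus the total weight of $\beta$. We show that $h$ is a height function.

**Step 1: a formula for $h$.** Define the *depth* of a positive root by
$$2\operatorname{dp}\beta-1=\sum_{\gamma>0}\operatorname{sgn}(\gamma,\beta).$$
Group the terms with $\gamma\ne\beta$ by lines. A line contributes $0,0,1,1,2$ to $\operatorname{dp}\beta-1$, according to the position of $\beta$. Hence
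$$h=\operatorname{dp}+c,$$
where $c(\beta)$ counts the 5-lines on which $\beta$ is one of the last two roots.

*If $\alpha>0$ and $(\alpha,\beta)<0$, then $\operatorname{dp}(s_\alpha\beta)\ge\operatorname{dp}\beta+1$, with equality for simple $\alpha$.* Indeed, $s_\alpha$ permutes the positive roots that it keeps positive. Every other positive root $\gamma$ has $(\gamma,\alpha)>0$, so $(\gamma,s_\alpha\beta)>(\gamma,\beta)$. Among these, $\gamma=\alpha$ increases the sum by 2, and it is the only one when $\alpha$ is simple.

So $\operatorname{dp}\,2(e_i-e_j)=j-i$. On layer $k\ge1$,
$$\operatorname{dp}\beta=\operatorname{dp}\gamma_k+\#\{i<j:\beta_i>\beta_j\}.$$
The last column of the table now follows row by row from $\operatorname{dp}\gamma_k=1+\operatorname{dp}(s_{\gamma_1}\gamma_k)$.

**Step 2: the values of $c$.** The values of $f$ on a 5-line are determined by $f(x)$ and $f(y)$, which are not both zero. Comparing with the table leaves seven sequences of layers:
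$$01122,\quad02233,\quad03344,\quad04477,\quad13456,\quad22445,\quad23567.$$
Let them occur $n_1,\dots,n_7$ times. Counting incidences in layers 1, 6 and 7 gives
$$2n_1+n_5=n_5+n_7=2n_4+n_7=24,$$
so $n_1+n_4=12$. Layers 1 and 7 contain only six pairs each, so $n_1=n_4=6$ and $n_5=n_7=12$. Layers 5, 2 and 0 then give $n_6=n_2=n_3=12$.

Coordinate permutations are transitive on the points of each layer. So these counts determine $c$, apart from the tie between the third and fourth roots in $22445$.

Those two roots make an angle of $72^\circ$. In layer 4 this happens exactly when their entries 1 occupy complementary positions. There are twelve such pairs, one for each of these lines. So $\beta$ is the later root in 0, 1 or 2 of its two pairs, according as $\beta_1=-1$, $1$ or $\sqrt5$. We obtain:

| layer | $c$ | values of $h$ |
|---|---|---|
| 0 | 0 | 1, 1, 1, 2, 2, 3 |
| 1 | 0 | 1, 2, 3, 4 |
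| 2 | 1 | 3, 4, 4, 5, 5, 5, 6, 6, 6, 7, 7, 8 |
| 3 | 2 | 7, 8, 8, 9, 9, 9, 10, 10, 10, 11, 11, 12 |
| 4, $\beta_1=-1$ | 2 | 11, 12, 13 |
| 4, $\beta_1=1$ | 3 | 13, 14, 14, 15, 15, 16 |
| 4, $\beta_1=\sqrt5$ | 4 | 16, 17, 18 |
| 5 | 4 | 17, 18, 19, 19, 20, 21 |
| 6, 7 | 6 | 22, 23, …, 29 |

In particular, $c$ is weakly increasing in our order.

**Step 3: (H2) and (T).** It suffices to show that, on each line, every root after the first two has larger $h$ than its predecessors. The assigned weights then equal the weights $w_L$.

If $\beta<\gamma$ make an angle of $36^\circ$, $60^\circ$ or $108^\circ$, then $\gamma-\beta$ is a positive multiple of a positive root $\alpha$, and $\gamma=s_\alpha\beta$. Steps 1 and 2 give $h(\beta)<h(\gamma)$.

This leaves only the third and fourth roots $\beta,\gamma$ of a 5-line, which make an angle of $72^\circ$. Suppose $h(\beta)\ge h(\gamma)$. By Step 2, their layers are $(4,4)$, or $(k,k+1)$ with $1\le k\le4$.

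In the first case the pair is $(-1,\sqrt5,1,1),(1,-1,1,\sqrt5)$ of height 13, or $(1,\sqrt5,1,-1),(\sqrt5,-1,1,1)$ of height 16. In neither pair are the entries 1 in complementary positions.

In the second case, the maximum of $h$ on layer $k$ exceeds its minimum on layer $k+1$ by just 1. So $(\beta,\gamma)$ arises from ($\gamma_k$ reversed, $\gamma_{k+1}$) by at most one adjacent transposition in one of the two vectors. The possible inner products are:

| $k$ | none | (12) | (23) | (34) |
|---|---|---|---|---|
| 1 | $-4$ | $-4$ | $-4$ | $-4$ |
| 2 | $-4\tau$ | $-4\tau$ | $-4$ | $-4$ |
| 3 | $-4$ | $0$ | $-4$ | $-4$ |
| 4 | $0$ | $0$ | $0$ | $0$ |

None is positive, so the angle is not $72^\circ$. This proves (H2) and (T).

**Step 4: (H1).** Level 1 is the simple system, and the levels above 11 have at most two roots. Each of the levels $2,\dots,11$ has three roots, two of which are non-orthogonal:

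- for levels 3, 4, 7, 8 and 11, the last table supplies such a pair;
- for level 2, take $(0,2,0,-2)$ and $(1,-\sqrt5,1,1)$;
- for level 5, take $(\tau,-\tau,-\sigma^2,\tau)$ and $(-\tau,\tau,\tau,-\sigma^2)$;
- for level 9, take $(\sigma,-\sigma,-\sigma,\tau^2)$ and $(-\sigma,\sigma,\tau^2,-\sigma)$;
- for levels 6 and 10, reverse the vectors given for levels 5 and 9.

By Step 3, any two roots of a level are the simple roots of their line. The three roots are therefore positive and pairwise non-acute, hence independent. They form a simple system of type $A_1\times A_2$, $A_1\times I_2(5)$, $A_3$ or $H_3$.

The roots in their span form a parabolic subsystem, which also has one of these four types. None of the four contains another. Indeed, their groups have orders 12, 20, 24 and 120; the group $H_3$ has no element of order 4; and in $A_3$ and $H_3$ a root is orthogonal to at most two positive roots. So the level is the simple system of its span.

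Any other positive root $\gamma$ in the span thus has $(\gamma,\beta)>0$ for some $\beta$ in the level. On their line $\beta$ is simple and $\gamma$ is not, so $h(\gamma)>h(\beta)$. This proves (H1).

**The group $H_3$.** The roots orthogonal to the dominant root $(\tau,\tau,\tau,\sigma^2)$ form the standard parabolic subsystem $H_3$. Such a positive root is simple on every line that leaves the subsystem, so it has weight 0 there. Hence (H1) and (H2) restrict to $H_3$.

Its positive roots are those of layers $0,1,2,3$ with last coordinate $0,1,\tau,\tau^2$ respectively. Their heights fill $\{1,\dots,9\}$, so the restriction is a height function.

## 7. Conclusion and two complements

By the Shephard–Todd classification, §§5–6 cover every irreducible group not listed in the Theorem, and §§2–4 exclude the listed ones. Comparing with the classification of inductive freeness quoted in §1 completes the proof. ∎

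**Reducible groups.** A product is MAT-free exactly when its factors are, as noted in [6]. Lines joining different factors are 2-lines, so (H1) and (H2) hold for a product exactly when they hold on each factor.

It remains to see that a height function on a product skips no value on a factor. Adding a point of height $k\ge2$ to all lower points raises an exponent $k-1$. The exponents of a product are those of its factors, so this exponent belongs to the factor containing the point. By induction, that factor has a point of height $k-1$.

**MAT2-freeness.** A MAT2-step [2] generalizes a MAT-step. It raises the $q$ largest exponents by one even if they are unequal, and in condition 3 each new hyperplane is matched with its own exponent. Our proof also gives [6, Thm. 1.2]: *an irreducible reflection arrangement is MAT2-free if and only if it is MAT-free.*

To see this, undo the steps from the top. Let $T$ be the set already removed and $\Gamma$ the next block. Property (T) still holds. By the computation in Lemma 2, the numbers
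$$D-|T|+m_T(y),\qquad y\in\Gamma,$$
are the $|\Gamma|$ largest exponents of $\mathcal A\setminus T$, and they exceed all the others. So $\Gamma$ has the size and the values of $m$ used in §§2–4, unless one of these numbers is a non-maximal exponent.

That cannot happen while the largest exponent is at most $D-|T|$. This covers §2, §3 and the levels $k\ge13$ of $G_{32}$.

For $G_{32}$ at level $k\le12$, the exponents are $(1,7,k,k)$ and the displayed number is $2k-13+m_T(y)$. The bounds in §4 give $m_T\ge3$ for $k\le10$ and $m_T\ge5$ for $k\le8$. So this number exceeds 7 for $k\ge8$, and exceeds 1 for $k=7$. It is never a non-maximal exponent, and the same contradictions follow. ∎
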